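\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Pressure waves of arbitrary amplitude in bubbly liquids with viscosity
and heat transfer: global regularity and the Burgers limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional equations of a liquid with gas bubbles are studied with
viscosity and interphase heat transfer, and with no assumption of small
amplitude or long wavelength. Every smooth perturbation of finite energy is
shown to exist for all time, so that bubbles do not collapse and shocks do not
form. For positive viscosity the mixture is shown to return uniformly to
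equilibrium. Every integrable perturbation is then proved to split into two
waves governed by the Burgers equation. Their profiles are given explicitly by
two integrals of the initial data.
\end{abstract}

\section{Introduction}

Gas bubbles make a liquid strongly nonlinear, dispersive and dissipative. The
averaged equations of such a mixture go back to Iordanskii \cite{Io}, Kogarko
\cite{Ko} and van Wijngaarden \cite{vW}. Their reduction to the
Korteweg--de Vries, Burgers and Korteweg--de Vries--Burgers equations is due to
van Wijngaarden \cite{vW} and to Nakoryakov, Sobolev and Shreiber \cite{NSS}.
Kudryashov and Sinelshchikov \cite{KS} included heat transfer and obtained a
fourth order equation which contains these three. In \cite{KS2} they added
surface tension, compressibility and further terms of the expansion. Thiessen
and Cheviakov \cite{TC} made similar reductions in a Galilean invariant model.
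All these derivations are formal, and they assume a small long wave that moves
in one direction.

Rigorous results are available for neighbouring problems. Nikoli\'c and
Rauscher \cite{NR} proved local well-posedness for an acoustic equation coupled
to bubble dynamics, and Lai and Weinstein \cite{LW} proved stability of a single
bubble under small radial perturbations. Kawashima \cite{Ka} and Liu and Zeng
\cite{LZ} showed that small solutions of hyperbolic--parabolic systems split
into Burgers and heat waves. Data of any size for the scalar
Korteweg--de Vries--Burgers equation were treated by Amick, Bona and Schonbek
\cite{ABS}, Karch \cite{Kar}, and Hayashi and Naumkin \cite{HN}. For a viscous
heat-conducting gas, large solutions are global and tend to equilibrium
\cite{Kaz,LL}. We know of no such theorem for a bubbly liquid. Here the inertia
of the liquid drives bubbles towards collapse, and the total energy does not
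bound the state of an individual bubble.

Our aim is to obtain the evolution equation for the waves by a proof, and to
remove the three assumptions of small amplitude, long wavelength and one-way
propagation. We prove global existence (Theorem~\ref{T1}), return to equilibrium
(Theorem~\ref{T2}), decay at the optimal rate (Theorem~\ref{T3}), and splitting
into two Burgers waves (Theorem~\ref{T4}). The initial data have arbitrary size
in all four theorems.

\section{System of equations for waves of finite amplitude in a liquid with gas
bubbles}

We take the homogeneous model of \cite{KS} before any expansion is made. The
liquid is incompressible, with density $\rho_l$, viscosity $\nu_l$ and constant
temperature $T_0$. A unit mass of mixture contains a fixed number of bubbles, of
total mass $X_g$. At equilibrium they have radius $R_0$ and total volume $V_0$,
and the pressure is $P_0$. The Euler equations for the density $\rho$, velocity
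$u$ and pressure $P$ of the mixture are closed by
\begin{gather*}
\rho_l\Big(R\ddot R+\frac32\dot R^2+\frac{4\nu_l}{3R}\dot R\Big)=P_g-P,\qquad
\frac1\rho=\frac{1-X_g}{\rho_l}+V_0\frac{R^3}{R_0^3},\\
\dot P_g+\frac{3nP_g}{R}\dot R+\frac{3\chi_g\,Nu\,(n-1)}{2R^2}(T_g-T_0)=0,\qquad
\frac{T_g}{T_0}=\frac{P_gR^3}{P_0R_0^3}.
\end{gather*}
Here $R$ is the bubble radius and $Nu$ is the Nusselt number. The gas has
pressure $P_g$, temperature $T_g$, thermal conductivity $\chi_g$ and polytropic
exponent $n>1$. The dot is the material derivative, as Galilean invariance
requires \cite{TC}. In \cite{KS} the partial time derivative is written instead.

Put $v=(R/R_0)^3$ and $\theta=T_g/T_0$, and let $x$ be the Lagrangian mass
coordinate. We measure $t$, $x$, $u$, $P$ in the units
$t_0=R_0\sqrt{\rho_l/(3P_0)}$, $t_0\sqrt{P_0/V_0}$, $\sqrt{P_0V_0}$, $P_0$. With
no approximation, the system becomes
\begin{gather}
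v_t=u_x,\qquad u_t+P_x=0,\label{s1}\\
v_{tt}=F-v^{1/3}P,\qquad F=\frac{v_t^2}{6v}+v^{-2/3}(\theta-\mu v_t),\label{s2}\\
\theta_t+(n-1)\frac{\theta v_t}{v}=-\frac{v^{1/3}(\theta-1)}{\varkappa},\label{s3}
\end{gather}
where
\[
\mu=\frac{4\nu_l\rho_l}{9P_0t_0}\ge0,\qquad
\varkappa=\frac{2R_0^2P_0}{3\chi_g\,Nu\,(n-1)T_0t_0}>0 .
\]
We write $p=P-1$ and $h=(n-1)\varkappa$. The norm of $L^j(\mathbb R)$ is
$\|\cdot\|_j$, and $\|\cdot\|=\|\cdot\|_2$. Positive constants $C$, $c$ may
depend on the parameters and the initial data, but not on time. The data satisfy
\begin{equation}\label{data}
(v_0-1,\,u_0,\,\theta_0-1)\in H^1\times H^2\times H^1,\qquad
\inf v_0>0,\quad\inf\theta_0>0 .
\end{equation}

Since $v_{tt}=-P_{xx}$, Eq.~\eqref{s2} is equivalent to
\begin{equation}\label{ell}
(v^{1/3}-\partial_x^2)P=F .
\end{equation}
The operator on the left is an isomorphism from $H^3$ to $H^1$. Hence $p\in H^3$
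is a smooth function of $(v,u,\theta)$, and \eqref{s1}, \eqref{s3} is an ordinary
differential equation with smooth right-hand side on the open set \eqref{data}.
It has a unique maximal solution with values in this set, smooth in time. This
is what we mean by a solution.

Let $\Phi(y)=y-1-\ln y$. The energy of a bubble and its rate of dissipation are
\[
e=\frac{v_t^2}{2v^{1/3}}+\Phi(v)+\frac{\Phi(\theta)}{n-1},\qquad
\sigma=\mu\frac{v_t^2}{v}+\frac{v^{1/3}(\theta-1)^2}{h\theta}.
\]
Eqs.~\eqref{s2} and \eqref{s3} give
\begin{equation}\label{loc}
e_t=-p\,v_t-\sigma .
\end{equation}
Together with \eqref{s1} this yields
\begin{equation}\label{en}
E(t)+\int_0^t\!\!\int\sigma\,dx\,dt'=E(0),\qquad
E=\int\Big(\frac{u^2}{2}+e\Big)dx .
\end{equation}
We shall often use the elementary bounds
\begin{equation}\label{el}
v+\theta+|\ln v|\le C(1+e),\qquad |v_t|\le v^{1/6}\sqrt{2e}\le C(1+e)^{2/3}.
\end{equation}

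Suppose that $e$ is bounded on $\mathbb R\times[0,T)$. Then $v^{\pm1}$,
$\theta^{\pm1}$ and $v_t$ are bounded, and \eqref{ell} and its derivative in $x$
give
\begin{equation}\label{pell}
\|p\|_{H^2}\le C\sqrt E,\qquad \|p_x\|_{H^2}\le C\|(v,v_t,\theta)_x\| ,
\end{equation}
where $C$ depends on the bound for $e$. Differentiating \eqref{s2} and \eqref{s3}
in $x$, we see that $\|(v,v_t,\theta)_x\|$ grows at most exponentially.
Therefore \emph{the solution can be continued as long as $e$ stays bounded.}

\section{Absence of bubble collapse and global existence of waves}

We first solve \eqref{ell} with constants that involve only the total energy.
Let $G=(v^{1/3}-\partial_x^2)^{-1}$ at a fixed time.

\begin{lemma}\label{L1}
There is $\gamma>0$, independent of time, such that for bounded $f$
\[
|Gf|+|(Gf)_x|\le C\av f,\qquad \av f(x):=\int\exp(-\gamma|x-y|)\,|f(y)|\,dy .
\]
\end{lemma}

\begin{proof}
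As in gas dynamics \cite{Kaz}, Jensen's inequality with \eqref{en} and \eqref{el}
gives $c\le\int_Iv^{1/3}dx\le C$ on every unit interval $I$. Since
$\max_I|\varphi|\le\min_I|\varphi|+\|\varphi'\|_{L^2(I)}$, it follows that
\[
\|\varphi\|^2+\|\varphi\|_\infty^2\le C_1\mathcal Q(\varphi),\qquad
\mathcal Q(\varphi)=\int(\varphi'^2+v^{1/3}\varphi^2)\,dx .
\]
Let $g>0$ be the Green function with pole $y$. We use Agmon's exponential
weights. Put $\psi=\min(\gamma|x-y|,j)$ and $\varphi=g\exp\psi$. Testing the
equation for $g$ with $g\exp(2\psi)$ gives
$\mathcal Q(\varphi)=\varphi(y)+\int\psi'^2\varphi^2dx$. If $C_1\gamma^2\le1/2$,
then $\|\varphi\|_\infty\le2C_1$. Letting $j\to\infty$, we obtain
$g\le2C_1\exp(-\gamma|x-y|)$. For $x>y$ we have
$|g'(x)|=\int_x^\infty v^{1/3}g\le C\exp(-\gamma|x-y|)$, and the case $x<y$ is
symmetric.
\end{proof}

The energy does not control $F$ where $v$ is small. To estimate it there, let
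$0<\ep\le1/4$. Take a smooth function $0\le\eta(v)\le1$, equal to $1$ for
$v\le\ep$ and to $0$ for $v\ge2\ep$, and put
\[
S=\eta(v)\Big(\theta v^{-4/5}+\frac1{30}v^{-17/15}v_t^2\Big).
\]

\begin{lemma}\label{L2}
With $C$ independent of $\ep$,
\begin{gather}
1+v^{-2/3}|v_t|+|F|\le C(S+\sigma)\quad\text{where }v\le\ep,\label{small}\\
\|P\|_\infty\le C\ep^{-2/3}+C\int(S+\sigma)\,dx.\label{Pb}
\end{gather}
One can fix $\ep$ so that $\int_0^T\!\int S\,dx\,dt\le C(1+T)$ for every $T$ in
the interval of existence. If $\mu>0$, this integral is bounded independently of
$T$.
\end{lemma}

\begin{proof}
If $\theta\ge1/2$, then $\eta v^{-4/5}\le2S$. If $\theta<1/2$, then
$\sigma\ge v^{1/3}/(4h\theta)$, so $\eta v^{-7/30}\le C\sqrt{S\sigma}$. Since
$1/5<7/30$, in both cases
\begin{equation}\label{two}
\eta v^{-1/5}\le C(S+\sigma),\qquad \eta v^{1/5}\le4\ep S+C\ep^{-1}\sigma .
\end{equation}
The first inequality and $v^{-2/3}|v_t|\le v^{-17/15}v_t^2+v^{-1/5}$ prove
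\eqref{small}. Where $v>\ep$ we have $|F|\le C\ep^{-2/3}(1+e)$. Now \eqref{Pb}
follows from $P=GF$ and Lemma~\ref{L1}.

The main step is a virial identity for the compressed bubbles. Set
\[
J=\eta(v)v^{-2/15}v_t-\mu\int_v^\infty\eta(y)y^{-4/5}dy .
\]
Because $\frac16-\frac2{15}=\frac1{30}$, Eq.~\eqref{s2} gives
\begin{equation}\label{vir}
J_t=S+\eta'(v)v^{-2/15}v_t^2-\eta v^{1/5}P .
\end{equation}
All terms vanish unless $v\le1/2$. On that set $e\ge\Phi(1/2)>0$, so its measure
is at most $C$. Hence $\int\eta v^{1/5}dx\le C\ep^{1/5}$. Also
$|J|\le C(\sqrt e+1)\le Ce$ on that set, so $\|J\|_1\le C$.

We multiply \eqref{Pb} by $\int\eta v^{1/5}dx$. For the first term we use
\eqref{two}, and for the second the bound $C\ep^{1/5}$. The result is
\[
\int\eta v^{1/5}|P|\,dx\le C\ep^{1/5}\int S\,dx+C_\ep\int\sigma\,dx .
\]
Fix $\ep$ so that $C\ep^{1/5}\le1/2$. Integration of \eqref{vir} then yields
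\[
\int_0^T\!\!\int S\,dx\,dt\le C+C\int_0^T\!\!\int_{\{\ep\le v\le2\ep\}}v_t^2\,dx\,dt .
\]
The last integrand is at most $Ce$. If $\mu>0$, it is also at most $C\sigma$. It
remains to use \eqref{en}.
\end{proof}

\begin{theorem}\label{T1}
Let $\mu\ge0$. For all data \eqref{data} the solution of
\eqref{s1}--\eqref{s3} exists for all $t\ge0$, and
$\|e(t)\|_\infty\le C(1+t)^3$. The same holds for the conservative system with
$\mu=0$ and $\varkappa=\infty$.
\end{theorem}

\begin{proof}
Lemma~\ref{L2} gives $\int_0^T\|p\|_\infty dt\le C(1+T)$. By \eqref{loc} and
\eqref{el}, $\partial_t(1+e)^{1/3}\le C|p|$. This proves the bound for $e$, and
hence global existence.

In the conservative case $\sigma=0$ and \eqref{two} is not needed. Indeed,
$|F|\le CS$ for $v\le\ep$ holds directly, so \eqref{Pb} is valid. Thus
$\int\eta v^{1/5}|P|\,dx\le C_\ep+C\ep^{1/5}\int S\,dx$, and \eqref{vir} again
gives $\int_0^T\!\int S\le C(1+T)$.
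\end{proof}

The conservative case is the classical model of \cite{Io,Ko,vW}. In this model,
therefore, dispersion alone prevents the breaking of waves of any amplitude.

\section{Return of the mixture to equilibrium}

From now on $\mu>0$, and $\ep$ is fixed as in Lemma~\ref{L2}. Put
\[
\zeta=\zeta_1+\zeta_2,\qquad\zeta_1=S+\sigma,\qquad\zeta_2=\sqrt\sigma .
\]
Then $\zeta_j$ and $\av{\zeta_j}$ belong to $L^j(\mathbb R\times(0,\infty))$, and
$\|\av{\zeta_j}\|_\infty\in L^j(0,\infty)$. In particular, on any space--time
region $\Omega$,
\begin{equation}\label{pair}
\iint_\Omega|f|\,(\zeta+\av\zeta)\,dx\,dt
\le C\big(\|f\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)}\big).
\end{equation}
We separate a slowly varying part of the pressure. Let $m(v)$ be a smooth
positive function, equal to $1/v$ for $v\ge\ep$ and constant near $v=0$. Define
\[
Q=G\big(v^{1/3}m(v)\big),\qquad q=Q-1,\qquad r=P-Q .
\]

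\begin{lemma}\label{L3}
We have $\|q\|_{H^1}+\|q_x\|_\infty\le C$ and
\begin{equation}\label{slow}
|r|+|r_x|+|q_t|\le C\av\zeta,\qquad\int_0^\infty\|q_x\|^2dt<\infty .
\end{equation}
Moreover, $\|q(t)\|_\infty\to0$ and $\int_t^{t+1}\|p\|_\infty dt'\to0$ as
$t\to\infty$.
\end{lemma}

\begin{proof}
Since $G(v^{1/3})=1$, we have $q=G(v^{1/3}(m-1))$. Here
$v^{1/3}|m-1|\le C\sqrt{\Phi(v)}$, so the first bound follows from
Lemma~\ref{L1}. Next,
\[
r=G(F-v^{1/3}m),\qquad
q_t=G\Big[\Big(\frac{m-Q}{3}+vm'\Big)v^{-2/3}v_t\Big].
\]
Both arguments of $G$ are bounded in modulus by $C\zeta$. Where $v\le\ep$ this is
\eqref{small}. Where $v>\ep$ it follows from $v_t^2/v\le C\sigma$,
$v^{-2/3}|v_t|\le C\sqrt\sigma$ and $|\theta-1|\le C(\sqrt\sigma+\sigma)$. This
proves the pointwise estimate in \eqref{slow}.

By \eqref{s1},
\[
\frac d{dt}\int uq_x\,dx=-\|q_x\|^2-\int r_xq_x\,dx-\int v_tq_t\,dx ,
\]
and $\int uq_x\,dx$ is bounded. We have $\av{v_t}\le C$ by \eqref{el}, and
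$\av{v_t}^2\le\av v\av{v_t^2/v}\le C\av\sigma$. So \eqref{pair} gives
$\iint|v_t|\av\zeta=\iint\av{v_t}\zeta\le C$. Applying \eqref{pair} also to
$q_x$, we find that $I_T=\int_0^T\|q_x\|^2dt$ satisfies $I_T\le C+C\sqrt{I_T}$.
This proves \eqref{slow}.

Finally, $\|q\|_\infty^4\le\|q\|^2\|q_x\|^2$ is integrable in time. The function
$\|q(t)\|_\infty$ is uniformly continuous, because $\|q_t\|_\infty\in L^1+L^2$.
Hence it tends to zero. The last claim follows from $p=q+r$ and
$\|r\|_\infty\in L^1+L^2$.
\end{proof}

\begin{lemma}\label{L4}
Let $0<\lambda\le\Lambda$. There are $T_0,T_1>0$ with the following property. If
$t\ge T_0$ and $e(x,t)\le\Lambda$, then $e(x,\cdot)\le\Lambda+1$ on $[t,t+T_1]$
and $e(x,t+T_1)\le\lambda$.
\end{lemma}

\begin{proof}
For fixed $x$, Eqs.~\eqref{s2}, \eqref{s3} are ordinary differential equations
for $(v,v_t,\theta)$, affine in the forcing $p$. The sublevel sets of $e$ are
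compact. If $p=0$, then $e_t=-\sigma$, and a trajectory with $\sigma\equiv0$ has
$v_t=0$, $\theta=1$, and so $v=1$. By LaSalle's principle $e$ decreases to zero
on every unforced trajectory. By Dini's theorem the unforced flow maps
$\{e\le\Lambda\}$ into $\{e\le\lambda/2\}$ in some time $T_1$. Since
$\int_t^{t+T_1}\|p\|_\infty dt'\to0$, Gronwall's inequality shows that the forced
and unforced trajectories are uniformly close on $[t,t+T_1]$ for large $t$.
\end{proof}

This lemma does not yet bound $e$, because $T_0$ depends on $\Lambda$. A weak
forcing might still pump energy into a very large bubble. We exclude this by an
estimate of Morawetz type, which expresses that sound leaves every bounded
region.

\begin{theorem}\label{T2}
Let $\mu>0$. For all data \eqref{data} we have $c\le v,\theta\le C$ on
$\mathbb R\times[0,\infty)$, and
\[
\|(v-1,\,u,\,v_t,\,\theta-1,\,P-1)(t)\|_\infty\to0\qquad(t\to\infty).
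\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L4} with $\lambda=\Lambda=1$. Increase $T_0$ so that
$|q|\le1/2$ for $t\ge T_0$. Functions in $H^1$ vanish at infinity, so there is
$L>0$ with $e(x,T_0)\le1$ for $|x|\ge L$. Iterating the lemma, we get
\begin{equation}\label{far}
e(x,t)\le2\qquad(|x|\ge L,\ t\ge T_0).
\end{equation}

Consider $\Omega=(L,\infty)\times(T_0,T)$, and put $z=v-1/Q$. In $\Omega$ the
functions $z$, $v-1$ and $v_t$ are bounded, and so are their norms in
$L^2(L,\infty)$. There $|v_t|+|\theta-1|\le C\sqrt\sigma$, and \eqref{s2} reads
$v_{tt}=-v^{-2/3}Qz+O(\sqrt\sigma+|r|)$. Consequently
\[
(zv_t)_t=v_t^2+Q^{-2}q_tv_t+zv_{tt}
\le-cz^2+C(|v_t|+|z|)(\zeta+\av\zeta).
\]
Integrating and using \eqref{pair}, we obtain $\|z\|_{L^2(\Omega)}\le C$,
uniformly in $T$.

From \eqref{s1} and $P=Q+r$ we have the identity
\[
\big(u(v-1)\big)_t=\Big(\frac{u^2}2+\Phi(Q)+\frac{qr}{Q}\Big)_x
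-z(q_x+r_x)-\frac{q_xr}{Q^2}.
\]
We integrate it over $\Omega$. The left-hand side contributes a bounded quantity.
So do the last two terms, by \eqref{pair}, \eqref{slow} and the bound for $z$.
Since $\Phi(Q)\ge cq^2$, this leaves
\[
\int_{T_0}^Tq(L,t)^2dt\le C+C\int_{T_0}^T|qr|(L,t)\,dt
\le C+C\Big(\int_{T_0}^Tq(L,t)^2dt\Big)^{1/2}.
\]
Thus $q(L,\cdot)\in L^2(T_0,\infty)$. For $|x|\le L$ we have
$q(x,t)^2\le2q(L,t)^2+4L\|q_x\|^2$, so $\int_{T_0}^\infty q(x,t)^2dt\le C$
uniformly in these $x$.

Now use $|p|\le|q|+C\av{\zeta_2}+C\av{\zeta_1}$ in \eqref{loc}. To the first two
terms we apply $f|v_t|\le\mu v_t^2/v+f^2v/(4\mu)$, and to the third \eqref{el}.
This gives
\[
e_t\le C\big(q^2+\av{\zeta_2}^2+\av{\zeta_1}\big)(1+e).
\]
By Gronwall's inequality $e$ is bounded for $|x|\le L$, $t\ge T_0$. With
\eqref{far} and Theorem~\ref{T1}, we conclude that $\Lambda=1+\sup e$ is finite.

Lemma~\ref{L4} with this $\Lambda$ and arbitrarily small $\lambda$ shows that
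$\|e(t)\|_\infty\to0$. Then $\|p\|_\infty\le C\|F-v^{1/3}\|_\infty\to0$ and
$\|u\|_\infty^3\le C\|u\|^2\|v_t\|_\infty\to0$.
\end{proof}

\section{Decay of localized waves}

Put $w=1-v$, $\vartheta=\theta-1$ and $U=(w,u,u_x,\vartheta,p)$.

\begin{theorem}\label{T3}
Let $\mu>0$, let the data satisfy \eqref{data}, and let
$w_0,u_0,\vartheta_0\in L^1$. Then
\[
\|U(t)\|\le C(1+t)^{-1/4},\qquad\|U_x(t)\|+\|\vartheta(t)\|\le C(1+t)^{-3/4}.
\]
\end{theorem}

The small data theory \cite{Ka,LZ} does not become applicable at late times,
since the integrals of $w$ and $u$ are conserved and may be large. Instead we
prove an $L^1$ bound in which the quadratic terms cost nothing. We assume that
the solution is not the equilibrium. By uniqueness, $U(t)\ne0$ for all $t$.

\subsection*{Energy inequalities}

Eqs.~\eqref{s1}, \eqref{ell} and \eqref{s3} can be written as
\begin{equation}\label{semi}
\begin{gathered}
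w_t+u_x=0,\qquad u_t+p_x=0,\\
p-p_{xx}=w+\vartheta-\mu u_x+N_1,\qquad
\varkappa\vartheta_t+\vartheta=-hu_x+N_2,
\end{gathered}
\end{equation}
where
\begin{gather*}
N_1=(v^{-2/3}-1)(w+\vartheta-\mu u_x)+(1-v^{1/3})p+\frac{u_x^2}{6v},\\
N_2=(1-v^{1/3})\vartheta-h(\theta/v-1)u_x .
\end{gather*}
By Theorem~\ref{T2}, the estimates \eqref{pell} hold for all time, $E$ is
comparable to $\|U\|^2$, and $\|N_{jx}\|\le C\|U\|_\infty\|U_x\|$. Let
\begin{gather*}
2E_1=\|w_x\|^2+\|u_x\|^2+\|u_{xx}\|^2+\frac{\|\vartheta_x\|^2}{n-1},\\
W^2=\|u_{xx}\|^2+\|\vartheta_x\|^2+\|p_{xx}\|^2+\|p_{xxx}\|^2 .
\end{gather*}
From \eqref{semi} we compute
\begin{gather*}
E_1'=-\mu\|u_{xx}\|^2-\frac1h\|\vartheta_x\|^2
+\int\Big(u_{xx}N_{1x}+\frac1h\vartheta_xN_{2x}\Big)dx,\\
-\frac d{dt}\int u_{xx}w_x\,dx=\|u_{xx}\|^2+\int p_{xxx}w_x\,dx,\\
\frac d{dt}\int uw_x\,dx=\|u_x\|^2-\int p_xw_x\,dx .
\end{gather*}
The relation $w_x=p_x-p_{xxx}-\vartheta_x+\mu u_{xx}-N_{1x}$ gives
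\begin{gather*}
\int p_{xxx}w_x\,dx\le-\|p_{xx}\|^2-\tfrac12\|p_{xxx}\|^2
+C\|(u_{xx},\vartheta_x,N_{1x})\|^2,\\
-\int p_xw_x\,dx\le-\tfrac12\|w_x\|^2+CW^2+C\|N_{1x}\|^2 .
\end{gather*}
Following Kawashima's method, choose $0<\ep_2\ll\ep_1\ll1$ and set
\begin{gather*}
Z^2=E_1-\ep_1\int u_{xx}w_x\,dx,\qquad X=Z+\|\vartheta\|,\\
Y^2=E+Z^2+\ep_2\int uw_x\,dx .
\end{gather*}
Then $Y$ is comparable to $\|U\|_{H^1}$, $Z$ is comparable to $\|U_x\|>0$, and
$W\le CZ$. The formulae above and \eqref{en} show that both $(Z^2)'+cW^2$ and
$(Y^2)'+cX^2$ are at most $C\|U\|_\infty^2Z^2$. We know that
$\|U\|_\infty^2\le CYZ$ and $\|U\|_\infty\to0$. Hence, for $t$ beyond some $T_2$,
\begin{equation}\label{YZ}
(Y^2)'+cX^2\le0,\qquad(Z^2)'+cW^2\le CYZ^3 .
\end{equation}
In particular $Y$ is bounded and $\int_0^\infty X^2dt<\infty$.

For $t\ge T_2$ the function $Y$ decreases, so
$(\sqrt{YZ})'\le\frac14Y^{1/2}Z^{-3/2}(Z^2)'$. Using \eqref{YZ} and
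$2YW\le Y^{1/2}Z^{-3/2}W^2+(YZ)^{3/2}$, we get
\[
(\sqrt{YZ})'+cYW\le C(YZ)^{3/2}.
\]
Therefore the function $\omega=X^2+YW+(YZ)^{3/2}$ satisfies
\begin{equation}\label{om}
\int_0^t\omega\,dt'\le C+C\int_0^t(YZ)^{3/2}dt' .
\end{equation}

To keep track of remainders, we define two classes of functions of $(x,t)$:
\begin{gather*}
f\in\cA_1:\quad\|f\|\le CY,\quad\|f_x\|\le CZ;\\
f\in\cA_2:\quad\|f\|\le C(X+Y\sqrt{YZ}),\quad\|f_x\|\le C(W+Z\sqrt{YZ}).
\end{gather*}
Both are invariant under bounded Fourier multipliers. We have
$\cA_1\cA_1\subset\cA_2\subset\cA_1$, and
\begin{equation}\label{prod}
\|f_xg\|_1+\|fg_x\|_1+\|fg\|_\infty\le C\omega\qquad(f\in\cA_1,\ g\in\cA_2).
\end{equation}
Smooth functions of $U$ that vanish at $U=0$ lie in $\cA_1$. The functions $u_x$,
$\vartheta$, $p_x$, $p_{xx}$, $N_1$, $N_2$ lie in $\cA_2$, and by \eqref{semi} so
does $p-w$. It follows that any multiplier of size $O(\min(|k|,1))$ maps $w$, $u$
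and $\vartheta$ into $\cA_2$.

\subsection*{Amplitudes of the two sound waves}

The phase speed $s$ of a linear wave with wave number $k$ satisfies
\[
(1+k^2)s^2=1-iks\Big(\mu+\frac h{1-i\varkappa ks}\Big).
\]
Near $k=0$ there are two analytic roots $s_+(k)$ and $s_-(k)=-s_+(-k)$. They are
power series in $ik$ with real coefficients, and
\begin{equation}\label{nu}
s_+=1-\nu\,ik+\delta\,(ik)^2+O(k^3),\qquad\nu=\frac{\mu+(n-1)\varkappa}{2}.
\end{equation}
The value of $\delta$ will not matter. Choose $k_0$ so small that on
$[-k_0,k_0]$ these roots are analytic, $1-i\varkappa ks_\pm\ne0$, and
$\operatorname{Re}(iks_\pm)\ge\nu k^2/2$. Let $\phi\in C_c^\infty(-k_0,k_0)$ be
real, even, and equal to $1$ near $0$. Define real functions $a=a_+$ and $b=a_-$
by
\[
\hat a_\pm=\frac\phi2\Big(\hat w+(1+k^2)s_\pm\hat u
-\frac{i\varkappa ks_\pm}{1-i\varkappa ks_\pm}\hat\vartheta\Big).
\]
Substitution in \eqref{semi} gives
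\begin{equation}\label{mode}
\partial_t\hat a_\pm+iks_\pm\hat a_\pm
=-\frac{iks_\pm\phi}{2}\Big(\hat N_1+\frac{\hat N_2}{1-i\varkappa ks_\pm}\Big).
\end{equation}
The symmetry $(x,u)\mapsto(-x,-u)$ exchanges $a$ and $b$, so it suffices to study
$a$. Write $D=-i\partial_x$. Multipliers in $C_c^\infty$ are bounded on $L^1$ and
$L^\infty$, and $N_1$, $N_2$ are continuous in time with values in $L^1$. So
\eqref{mode} shows that $a,b\in C^1([0,\infty);W^{j,1})$ for all $j$. Put
$A=\int_{-\infty}^xa$ and $B=\int_{-\infty}^xb$. The properties of $\cA_2$ and
\eqref{mode} give
\begin{equation}\label{list}
w-a-b,\quad u-a+b,\quad a_x,\quad b_x,\quad A_t+a,\quad B_t-b\ \in\ \cA_2 .
\end{equation}

Modulo $\cA_2$ we have $v^{-2/3}-1=\frac23w$, $1-v^{1/3}=\frac13w$ and
$p=w=a+b$. Hence $N_1-(a+b)^2$ and $N_2$ are sums of products of the type
\eqref{prod}. Also $\|((a+b)^2)_{xx}\|_1\le C\omega$. On the bounded spectrum of
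$(a+b)^2$, the symbol $s_+\phi-1$ equals $ik$ times a function in $C_c^\infty$.
Thus \eqref{mode} becomes
\begin{equation}\label{aeq}
a_t+\Big(s_+(D)a+\frac{(a+b)^2}{2}\Big)_x=g_x,\qquad
g\in W^{1,1},\quad\|g_x\|_1\le C\omega .
\end{equation}

Let $\phi_1\in C_c^\infty(-k_0,k_0)$ equal $1$ on the support of $\phi$. The
kernel $\mathcal K$ with symbol $k^j\phi_1\exp(-iks_+t)$ has
$\|\mathcal K\|_1\le C(1+t)^{-j/2}$. This follows from
$\|\mathcal K\|_1^2\le C\|\hat{\mathcal K}\|\,\|\partial_k\hat{\mathcal K}\|$
after the translation factor $\exp(-ikt)$ is removed. Apply Duhamel's formula to
\eqref{aeq}, keeping two derivatives on $(a+b)^2$. We obtain
\begin{equation}\label{four}
\|\partial_x^4a(t)\|_1\le C(1+t)^{-2}+C\int_0^t(1+t-t')^{-3/2}\omega(t')\,dt' .
\end{equation}

\subsection*{The bound in $L^1$}

Dispersion destroys the $L^1$ contraction of the heat equation. We restore it up
to fourth derivatives by means of
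\[
\cL=\nu\partial_x^2(1+\ell\partial_x)^{-1},\qquad\ell=\delta/\nu .
\]
For $\ell\ne0$ the operator $(1+\ell\partial_x)^{-1}$ is convolution with a
probability density, and
$\cL=\nu\ell^{-2}[(1+\ell\partial_x)^{-1}-1+\ell\partial_x]$. Hence, for
$f\in W^{2,1}$,
\[
\int\operatorname{sgn}(f)\,\cL f\,dx\le0,\qquad\|\cL f\|_1\le\nu\|f_{xx}\|_1 .
\]
Both inequalities are standard for $\ell=0$. By \eqref{nu},
\[
\|\partial_xs_+(D)a-a_x+\cL a\|_1\le C\|\partial_x^4a\|_1 .
\]

Next we remove the term $b^2/2$ from \eqref{aeq}. By \eqref{prod} and
\eqref{list}, the functions $b(b_t-b_x)$, $(b^2)_{xx}$ and $((a/2+b)b^2)_x$ have
$L^1$ norms at most $C\omega$. Therefore $\tilde a=a+b^2/4$ satisfies
\[
\tilde a_t+\Big[\Big(1+\frac a2+b\Big)\tilde a\Big]_x=\cL\tilde a+f,\qquad
\|f\|_1\le C\big(\omega+\|\partial_x^4a\|_1\big).
\]
Multiply by $\operatorname{sgn}\tilde a$ and integrate. The transport term
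disappears, whatever its size. Put $\cM=1+\|a\|_1+\|b\|_1$. Using
$\|b^2\|_1\le C$, \eqref{four}, \eqref{om} and the same argument for $b$, we find
\begin{equation}\label{M}
\cM(t)\le C+C\int_0^t(YZ)^{3/2}dt' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
The definition of $a_\pm$ gives $\|w\pm u-2a_\pm\|\le CZ$, so
$Y\le C(\|a\|+\|b\|+X)$. Nash's inequality $\|f\|^3\le C\|f\|_1^2\|f_x\|$ and the
boundedness of $X$ now give
\[
Y^3\le C\cM^2X,\qquad\text{and hence}\qquad(YZ)^{3/2}\le C\cM X^2 .
\]
Since $X^2$ is integrable, Gronwall's inequality in \eqref{M}, followed by
\eqref{om}, shows that
\begin{equation}\label{fin}
\sup_{t\ge0}\cM(t)<\infty,\qquad\int_0^\infty\omega\,dt<\infty .
\end{equation}
Now \eqref{YZ} implies $(Y^2)'+cY^6\le0$. So for large $t$ we have
$Y\le Ct^{-1/4}$ and $\int_{t/2}^\infty Z^2dt'\le Ct^{-1/2}$. It follows that
$\int_{t/2}^tYZ\,dt'\le C$. Since $(\ln Z)'\le CYZ$, we get $Z(t)\le CZ(t')$ for
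$t/2\le t'\le t$. Squaring and averaging over $t'$ gives $Z\le Ct^{-3/4}$.
Finally, \eqref{s3} gives $(\|\vartheta\|^2)'+c\|\vartheta\|^2\le CZ^2$, and
$\|\vartheta\|$ obeys the same bound as $Z$.
\end{proof}

\section{Evolution equation for waves of arbitrary amplitude at large times}

With $\nu$ from \eqref{nu}, consider the Burgers equation
\begin{equation}\label{Bu}
\cB_t+\cB\cB_\xi=\nu\cB_{\xi\xi}.
\end{equation}
Its self-similar solution with integral $M$ is \cite{Ho,Co}
\begin{gather*}
\cB_M=-2\nu\,\partial_\xi\ln\Psi_M,\\
\Psi_M(\xi,t)=1+\frac{\exp(-M/2\nu)-1}{\sqrt{4\pi\nu t}}
\int_{-\infty}^\xi\exp\Big(-\frac{y^2}{4\nu t}\Big)dy .
\end{gather*}

\begin{theorem}\label{T4}
Under the assumptions of Theorem~\ref{T3}, let
\[
M_\pm=\frac12\int(1-v_0\pm u_0)\,dx,\qquad
\cB^\pm(x,t)=\cB_{M_\pm}(\pm x-t,\,t).
\]
Then, for $2\le j\le\infty$ and $t\to\infty$,
\begin{multline*}
\|P-1-\cB^+-\cB^-\|_j+\|1-v-\cB^+-\cB^-\|_j\\
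+\|u-\cB^++\cB^-\|_j+\|\theta-1\|_j=o\big(t^{-\frac12(1-1/j)}\big).
\end{multline*}
\end{theorem}

\begin{proof}
Write $f_1\simeq f_2$ if $\int_0^\infty\|f_1-f_2\|_\infty dt<\infty$. By
\eqref{prod} and \eqref{fin}, a product of an element of $\cA_1$ and an element
of $\cA_2$ is $\simeq0$.

Theorem~\ref{T3} and \eqref{YZ} give $\int_t^{2t}W^2dt'\le Ct^{-3/2}$ for large
$t$, so $\int_t^{2t}W\,dt'\le Ct^{-1/4}$. Thus $W+Z\sqrt{YZ}$ is integrable in
time. For functions with spectrum in $[-k_0,k_0]$ the $L^2$ norm controls the
maximum. So \eqref{list} yields $a_{xx}\simeq0$ and $a_t+a_x\simeq0$.
Integrating \eqref{aeq} in $x$ and using \eqref{nu}, we obtain
\[
A_t+A_x+\tfrac12(a+b)^2-\nu A_{xx}\simeq0 .
\]

The interaction of the two waves is removed by the corrector
\[
K=\frac12\,aB+\frac14\int_{-\infty}^xb^2\,dy .
\]
The functions $A$ and $B$ are bounded by \eqref{fin}, so $\|K(t)\|_\infty\to0$ by
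Theorem~\ref{T3}. Direct differentiation gives
\begin{multline*}
K_t+K_x=ab+\frac{b^2}2+\frac B2(a_t+a_x)+\frac a2(B_t-b)\\
+\frac12\int_{-\infty}^xb(b_t-b_x)\,dy\ \simeq\ ab+\frac{b^2}{2}.
\end{multline*}
From $K_x=\frac12a_xB+\frac12ab+\frac14b^2$ we see in the same way that $K_{xx}$,
$aK_x$ and $K_x^2$ are $\simeq0$. Therefore the bounded function $H=A+K$
satisfies
\[
H_t+H_x+\tfrac12H_x^2-\nu H_{xx}\simeq0 .
\]
The Cole--Hopf transform $\Psi=\exp(-H/2\nu)$ lies between two positive
constants, and $\Psi_t+\Psi_x-\nu\Psi_{xx}=f$ with $f\simeq0$.

By \eqref{aeq}, $\int a\,dx=M_+$ at all times. Hence, for each $T>0$, the function
\[
\exp(-A(x,T)/2\nu)-\Psi_{M_+}(x-T,T)
\]
vanishes as $x\to\pm\infty$. Its evolution under the heat equation tends to zero
uniformly. Duhamel's formula from time $T$ gives
\[
\limsup_{t\to\infty}\|\Psi(\cdot,t)-\Psi_{M_+}(\cdot-t,t)\|_\infty
\le C\|K(T)\|_\infty+\int_T^\infty\|f\|_\infty dt .
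\]
Let $T\to\infty$ and take logarithms. We conclude that
$\Delta=\int_{-\infty}^x(a-\cB^+)\,dy$ tends to zero uniformly in $x$. Since
$\|\Delta_{xx}\|\le Ct^{-3/4}$ and $\|\Delta_x\|_1\le C$, interpolation gives
\begin{gather*}
\|a-\cB^+\|_\infty\le C\|\Delta\|_\infty^{1/3}\|\Delta_{xx}\|^{2/3}=o(t^{-1/2}),\\
\|a-\cB^+\|^2\le C\|a-\cB^+\|_\infty=o(t^{-1/2}).
\end{gather*}
By symmetry the same holds for $b-\cB^-$. Finally, $p-a-b$, $w-a-b$, $u-a+b$ and
$\vartheta$ belong to $\cA_2$, so they are $O(t^{-3/4})$ in $H^1$. This proves
the theorem for $j=2$ and $j=\infty$, and hence for all intermediate $j$.
\end{proof}

For $M\ne0$ the norm $\|\cB_M(t)\|_j$ is a positive multiple of
$t^{-\frac12(1-1/j)}$. So, unless $M_+=M_-=0$, the relative error in
Theorem~\ref{T4} tends to zero, and the rate for $\|U\|$ in Theorem~\ref{T3} is
exact.

Let us compare this with the equations of \cite{KS}. The coefficient $\nu$ is the
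damping coefficient found there formally, written in our units. The
Korteweg--de Vries--Burgers equation has the same limiting profiles
\cite{Kar,HN}. The fourth order equation of \cite{KS} behaves differently. In its
normalized form, small waves grow at the rate $k^4-\mathrm{const}\cdot k^2$,
which is unbounded in $k$. Theorem~\ref{T2} shows that the full system has no
such instability, and that it has no solitary waves when $\mu>0$.

The periodic waves of \cite{KS} also have no exact counterpart when $\mu>0$. For
a periodic travelling wave, the energy identity over one period forces
$\sigma\equiv0$. Then $u_x=v_t=0$, $\theta=1$ and $P_{xx}=0$, so $P$ and $v=1/P$
are constant.

\section{Conclusion}

We have analysed the unexpanded equations of a bubbly liquid with viscosity and
heat transfer for initial data of any size. Solutions are global, even without
dissipation. With positive viscosity the radius and temperature of all bubbles
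stay between fixed positive bounds and return to equilibrium. An integrable
perturbation splits into two explicit solutions of the Burgers equation
\eqref{Bu}. Small amplitude, long wavelength and one-way propagation, which the
formal derivations assume, thus follow from the equations at large times. Our
argument gives no rate for the relative error in Theorem~\ref{T4}, and it leaves
open the large-time behaviour when heat transfer is the only source of damping.

\end{document}
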